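\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\dotU}{\dot{\mathbf U}}
\newcommand{\dotUint}{{}_\A\dot{\mathbf U}}
\newcommand{\ff}{\mathbf f}
\newcommand{\fint}{{}_\A\mathbf f}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tJ}{\tilde J}
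\newcommand{\tK}{\tilde K}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dep}{\operatorname{dp}}

\begin{document}

\title[Modified quantum covering groups]
{A crystal proof of the canonical basis theorem for modified quantum covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clark's theorem that the modified form of a quantum
covering group has a canonical basis compatible with the tensor products of
highest and lowest weight modules. The compatibility is deduced from the rank
one tensor product rule for crystals, without a quasi-$\mathcal R$-matrix or a
bilinear form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Lusztig \cite{L92}, \cite[Part IV]{L93} showed that the canonical basis of half
a quantum group extends to the modified form $\dotU$. His basis is glued from
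canonical bases of the modules
$N(\lambda,\lambda')=V(\lambda)\otimes{}^\omega V(\lambda')$, each of which is
generated by the product $\eta\otimes\xi$ of a highest and a lowest weight
vector. The gluing rests on a stability theorem: for dominant $\nu$, the
homomorphism
\[
t:N(\lambda+\nu,\lambda'+\nu)\longrightarrow N(\lambda,\lambda')
\]
that matches the generators sends each canonical basis element to the one with
the same label, or to zero if there is none.

The quantum covering groups of Clark, Hill and Wang \cite{CHW1} carry a second
parameter $\pi$ with $\pi^2=1$. They give quantum groups at $\pi=1$ and quantum
supergroups of anisotropic type at $\pi=-1$. Crystal and canonical bases for
their halves and their integrable highest weight modules were built in
\cite{CHW2}. Clark then extended Lusztig's theorem to this setting
\cite[Theorem 4.14]{C}.

Lusztig and Clark both define the bar involution of $N(\lambda,\lambda')$ by a
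quasi-$\mathcal R$-matrix, whose action must be proved integral. Both obtain
stability by factoring $t$ through
\[
V(\lambda)\otimes V(\nu)\otimes{}^\omega V(\nu)\otimes{}^\omega V(\lambda').
\]
This calls for two embeddings and a contraction, with a lattice estimate for
each. The contraction is built from the antipode, and is estimated by comparing
it with the polarization of $V(\nu)$. In the covering case the second embedding
involves a second coproduct, and the kernel of
$\dotU\to N(\lambda,\lambda')$ is described in \cite{C} with the help of the
twistors of \cite{CFLW}. The later treatments of the canonical basis of $\dotU$
that we know, such as \cite{K94,W,FH}, take Lusztig's theorem as their starting
point.

\subsection{}
Our aim is to prove Clark's theorem, in its full generality, without factoring
$t$. Two things about $t$ are evident. Its values on the vectors
$\eta\otimes y^+\xi=y^+(\eta\otimes\xi)$ are known exactly, and it commutes with
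the Kashiwara operators because it is a homomorphism. We show that these vectors
generate both the crystal lattice and the crystal of $N(\lambda,\lambda')$ under
the operators $\tf_i$. Hence $t$ preserves crystal lattices, and a short
induction identifies it modulo $v$. Stability follows.

The map $t$ and the bar involution are both read off from a presentation of
$N(\lambda,\lambda')$. Thus the quasi-$\mathcal R$-matrix, the three
intertwiners, the antipode, the polarization and the twistors all drop out.
Beyond the basic structure of the algebra, we quote two results from
\cite{CHW2}: the existence of the crystal and canonical bases of $V(\lambda)$,
and the tensor product rule in rank one. The proof in \cite{C} also depends on
both. No result of \cite{C} is used here. With $\pi=1$, the same argument proves
Lusztig's theorem.

Several ingredients are not new. The triangularity, the presentation, the
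bar-invariant lifting and the passage to the limit follow Lusztig
\cite[\S\S23.3, 24.2, 25.2]{L93} and Clark \cite{C}; we include proofs of all of
them. Watanabe \cite{Wa} also obtains transition maps from presentations, in the
setting of $\imath$quantum groups. For two highest weight modules, generating
the lattice of a tensor product from vectors $\eta\otimes y$ is a device from
Kashiwara's grand loop \cite[\S4]{K91}. The behavior of $t$ on crystals
underlies \cite{K94}, where Lusztig's theorem is already available. Our
contribution is to establish the generation property for $N(\lambda,\lambda')$,
whose weight spaces may have infinite rank, and to derive stability from it.

\subsection{}
Section 2 fixes conventions and states the results we quote. In Section 3, we
find the presentation of $N(\lambda,\lambda')$ and use it to define the bar
involution and the map $t$. In Section 4, we prove the generation property and
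stability, and then the main result, Theorem \ref{thm:main}.

\section{Covering groups and crystal bases}

This section collects what we need from \cite{CHW1,CHW2}. Our coproduct and our
automorphism $\omega$ are those of \cite{C}.

\subsection{Data and scalars}
Let $(I,\cdot)$ be a Cartan datum, with $d_i=i\cdot i/2$ and
$a_{ij}=i\cdot j/d_i$. We assume that it is anisotropic and bar-consistent. This
means that we are given a nonzero parity function $p:I\to\{0,1\}$ such that
$d_i\equiv p(i)\pmod 2$, and $a_{ij}$ is even whenever $p(i)=1$.

Fix a root datum $(Y,X,\ang{\cdot,\cdot})$ with simple coroots $i\in Y$ and
simple roots $\alpha_i\in X$. As in \cite{C}, the coroots are assumed linearly
independent. We write $\lambda_i=\ang{i,\lambda}$, and $X^+$ for the set of
$\lambda\in X$ with all $\lambda_i\ge0$. Since the coroots are independent, some
$\lambda\in X$ has all $\lambda_i>0$.

For a ring $R$, let $R^\pi=R[\pi]/(\pi^2-1)$. We use the rings
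\[
\K=\Q(v)^\pi,\qquad \A=\Z^\pi[v,v^{-1}],\qquad \OO=(\Q[v]_{(v)})^\pi .
\]
Note that $\A\cap v\OO=v\Z^\pi[v]$. Also $v$ lies in the Jacobson radical of
$\OO$, so Nakayama's lemma applies to finitely generated $\OO$-modules. The bar
involution of $\K$ fixes $\pi$ and sends $v$ to $\pi v^{-1}$. Set $v_i=v^{d_i}$
and $\pi_i=\pi^{d_i}$. Divided powers are formed with the bar-invariant scalars
\[
[n]_i=\frac{(\pi_iv_i)^n-v_i^{-n}}{\pi_iv_i-v_i^{-1}} .
\]
A \emph{$\pi$-basis} of a free $R^\pi$-module is a set $S\sqcup\pi S$, where $S$
is an $R^\pi$-basis. It is a basis over $R$. We write $x\doteq y$ if $x=y$ or
$x=\pi y$.

\subsection{The algebras}
Let $\ff$ be the $\N[I]$-graded $\K$-algebra with generators $\theta_i$ of degree
$i$ and parity $p(i)$, and relations
\[
\sum_{r+s=1-a_{ij}}(-1)^s\pi_i^{sp(j)+\binom s2}
\theta_i^{(r)}\theta_j\theta_i^{(s)}=0\qquad(i\ne j).
\]
The degree of a homogeneous element $x$ is written $|x|$, and the sum of the
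coefficients of $|x|$ is the \emph{height} of $x$. The $\theta_i^{(n)}$ generate
an $\A$-subalgebra $\fint$.

The quantum covering group $\U$ is generated by two homomorphic images
$x\mapsto x^\pm$ of $\ff$, with $\theta_i^+=E_i$ and $\theta_i^-=F_i$, and by
commuting invertible elements $K_h,J_h$ $(h\in Y)$. The latter are
multiplicative in $h$, and $J_h^2=1$. Conjugation by $K_h$ and by $J_h$
multiplies $E_i$ by $v^{\ang{h,\alpha_i}}$ and by $\pi^{\ang{h,\alpha_i}}$, and
multiplies $F_i$ by the inverse scalars. With $\tK_i=K_{d_ii}$ and
$\tJ_i=J_{d_ii}$, the remaining relation is
\[
E_iF_j-\pi^{p(i)p(j)}F_jE_i=\delta_{ij}
\frac{\tJ_i\tK_i-\tK_i^{-1}}{\pi_iv_i-v_i^{-1}} .
\]
The automorphism $\omega$ of $\U$ sends $E_i,F_i,K_h,J_h$ to
$F_i,\pi_i\tJ_iE_i,K_{-h},J_h$. The bar involution of $\U$ is antilinear, fixes
$E_i,F_i,J_h$, and sends $K_h$ to $J_hK_{-h}$.

All modules are $\Z_2$-graded weight modules, with $K_h$ and $J_h$ acting in
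weight $\zeta$ by $v^{\ang{h,\zeta}}$ and $\pi^{\ang{h,\zeta}}$. Tensor products
are formed with the rule
$(u\otimes u')(x\otimes y)=\pi^{p(u')p(x)}ux\otimes u'y$ and the coproduct for
which $K_h,J_h$ are group-like and
\[
\Delta(E_i)=E_i\otimes\tK_i^{-1}+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes1+\tJ_i\tK_i\otimes F_i .
\]
The quantum binomial formula gives
\begin{equation}\label{eq:coproduct}
\Delta(F_i^{(n)})=\sum_{r+s=n}(\pi_iv_i)^{-rs}
F_i^{(r)}(\tJ_i\tK_i)^s\otimes F_i^{(s)} .
\end{equation}

The modified form is $\dotU=\bigoplus_{\zeta\in X}\dotU1_\zeta$. Here
$\dotU1_\zeta$ is the universal $\U$-module generated by a vector $1_\zeta$ of
weight $\zeta$, and the idempotent $1_\zeta$ acts on any weight module as the
projection to weight $\zeta$. The bar involution passes to $\dotU$ by
$\overline{u1_\zeta}=\overline u1_\zeta$. The elements $E_i^{(n)}1_\zeta$ and
$F_i^{(n)}1_\zeta$ generate an $\A$-subalgebra $\dotUint$. Of the commutation
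formula for divided powers (\cite[\S2]{CHW1}, \cite[Proposition 6.1]{CW}) we
need only its shape:
\begin{equation}\label{eq:commute}
E_i^{(r)}F_j^{(s)}1_\zeta\in\pi^{rsp(i)p(j)}F_j^{(s)}E_i^{(r)}1_\zeta
+\delta_{ij}\sum_{k=1}^{\min(r,s)}\A\,F_i^{(s-k)}E_i^{(r-k)}1_\zeta .
\end{equation}

For $\lambda\in X^+$, let
\[
V(\lambda)=\ff\Big/\sum_{i\in I}\ff\,\theta_i^{\lambda_i+1}
\]
be the integrable module of highest weight $\lambda$. It inherits the
$\N[I]$-grading of $\ff$, and the image $\eta_\lambda$ of $1$ is even. Letting
$u$ act as $\omega(u)$ on the same space gives the lowest weight module
${}^\omega V(\lambda)$, in which $\eta_\lambda$ is renamed $\xi_{-\lambda}$. Thus
$x^+\xi_{-\lambda}$ and $x^-\eta_\lambda$ are the same vector of the underlying
space.

\subsection{Crystal and canonical bases}
Fix $i\in I$. A vector $z$ of weight $\zeta$ in an integrable module is uniquely
a finite sum $\sum_{k\ge\max(0,-\zeta_i)}F_i^{(k)}z_k$, where $z_k$ has weight
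$\zeta+k\alpha_i$ and $E_iz_k=0$. The Kashiwara operators are
\[
\te_iz=\sum_{k\ge1}F_i^{(k-1)}z_k,\qquad \tf_iz=\sum_kF_i^{(k+1)}z_k .
\]
They are $\K$-linear, they depend only on the action of the rank one subalgebra
attached to $i$, and they commute with homomorphisms.

Given a $\K$-basis of weight vectors, let $\cL$ be its $\OO$-span, and let
$\cC\subset\cL/v\cL$ consist of the residues of the basis vectors and of their
multiples by $\pi$. Then $\cC$ is a $\Q$-basis of $\cL/v\cL$. We say that the
basis \emph{determines a crystal basis} $(\cL,\cC)$ if all $\te_i,\tf_i$ preserve
$\cL$ and $\cC\cup\{0\}$, and
\[
\tf_ic=c'\iff c=\te_ic'\qquad(c,c'\in\cC).
\]

\begin{theorem}[{\cite[\S\S4, 5, 7]{CHW2}}]\label{thm:CHW}
The canonical basis of $\ff$ has the form $\cB=B\sqcup\pi B$, where $B\ni1$
consists of homogeneous bar-invariant elements and is a basis of $\fint$ over
$\A$ and of $\ff$ over $\K$. For $\lambda\in X^+$, put
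$B(\lambda)=\{b\in B:b^-\eta_\lambda\ne0\}$.
\begin{enumerate}
\item The vectors $b^-\eta_\lambda$, $b\in B(\lambda)$, form a $\K$-basis of
$V(\lambda)$, and it determines a crystal basis $(\cL(\lambda),\cC(\lambda))$.
\item Every element of $\cC(\lambda)$ is obtained from the residue of
$\eta_\lambda$ or $\pi\eta_\lambda$ by applying operators $\tf_i$.
\end{enumerate}
\end{theorem}

In \cite{CHW2} the simple roots are taken independent and the $d_i$ coprime.
Neither condition matters here. The graded space $V(\lambda)$ with its operators
$E_i,F_i$ depends only on the Cartan datum and the integers $\lambda_i$, and a
common divisor of the $d_i$ is odd and can be absorbed in $v$.

\subsection{Strings and the tensor product rule}
An \emph{$i$-string} in an integrable module is a $\K$-linearly independent
sequence $x_0,\dots,x_m$ with $x_r=F_i^{(r)}x_0$, where $x_0$ is
$\Z_2$-homogeneous, is killed by $E_i$, and has a weight $\zeta$ with
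$\zeta_i=m$. Putting $x_{-1}=x_{m+1}=0$, we have
\begin{equation}\label{eq:string}
F_ix_r=[r+1]_i\,x_{r+1},\qquad E_ix_r=\pi_i^{r-1}[m-r+1]_i\,x_{r-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{K91}, \cite[Theorem 4.12]{CHW2}}]
\label{thm:rule}
Let $x_0,\dots,x_m$ and $y_0,\dots,y_n$ be $i$-strings. The vectors
$x_r\otimes y_s$ determine a crystal basis of their $\K$-span, for the single
index $i$. On their residues,
\[
\tf_i(x_r\otimes y_s)\doteq
\begin{cases}
x_{r+1}\otimes y_s&\text{if }r+s<m,\\
x_r\otimes y_{s+1}&\text{if }r+s\ge m.
\end{cases}
\]
\end{theorem}

This is the rank one case of the cited rule, read at $\pi=1$ and $\pi=-1$
together. The rule is stated in \cite{CHW2} for the coproduct
$E_i\mapsto E_i\otimes\tK_i^{-1}+\tJ_i\otimes E_i$,
$F_i\mapsto F_i\otimes1+\tK_i\otimes F_i$. Since $\tJ_i$ acts on the first string
by $\pi_i^m$, rescaling $y_s$ by $\pi_i^{s(m+p(x_0))}$ turns our action into that
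one, with $x_0$ even. Such a rescaling does not affect the statement.

The following standard observation lets us apply the rule to our modules.

\begin{lemma}\label{lem:strings}
Let $i\in I$ and $\lambda\in X^+$, and regard $\cL(\lambda)$ as a lattice in
either $V(\lambda)$ or ${}^\omega V(\lambda)$. Then it has a homogeneous
$\OO$-basis that is a disjoint union of $i$-strings and whose residues lie in
$\cC(\lambda)$.
\end{lemma}

\begin{proof}
Consider $V(\lambda)$ first. From each pair $\{c,\pi c\}\subset\cC(\lambda)$
killed by $\te_i$ choose one element $c$, and lift it to a homogeneous
$z\in\cL(\lambda)$. Then $x_0=z-\tf_i\te_iz$ also lifts $c$, and $E_ix_0=0$. The
members $x_r=\tf_i^rx_0$ of its string lie in $\cL(\lambda)$. Their residues
$\tf_i^rc$ are nonzero because $\te_i^rx_r=x_0$. Up to a factor $\pi$, each
element of $\cC(\lambda)$ arises exactly once in this way. By Nakayama's lemma in
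each degree, the strings form a basis of $\cL(\lambda)$.

By \eqref{eq:string}, $F_ix_m=0$ and $E_i^{(r)}x_m\doteq x_{m-r}$. So each
string, read backwards and rescaled by powers of $\pi$, is a string of
${}^\omega V(\lambda)$.
\end{proof}

\section{The modified form and its tensor modules}

In this section we compare $\dotU1_\zeta$ with the modules $N(\lambda,\lambda')$
for which $\lambda-\lambda'=\zeta$. The outcome is a presentation of these
modules, which supplies all the maps we need.

\subsection{Triangularity}
Fix $\zeta\in X$ from now on. For $\lambda\in X$ write $\lambda'=\lambda-\zeta$,
and let $X_\zeta^+$ be the set of $\lambda\in X^+$ with $\lambda'\in X^+$. Write
$\lambda\le\mu$ if $\lambda_i\le\mu_i$ for all $i$. The set $X_\zeta^+$ contains
weights whose coordinates are all as large as we please, so this preorder is
directed. For $\lambda\in X^+_\zeta$, put
\[
N_\lambda=N(\lambda,\lambda')=V(\lambda)\otimes{}^\omega V(\lambda'),\qquad
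w_\lambda=\eta_\lambda\otimes\xi_{-\lambda'} .
\]

Let $H=B\times B$ and $H_\lambda=B(\lambda)\times B(\lambda')$. By the definition
of $V(\lambda)$, we have $H_\lambda\subset H_\mu$ for $\lambda\le\mu$, and any
finite subset of $H$ lies in $H_\lambda$ for all large $\lambda$. For
$\beta=(b,b')\in H$, set
\[
u_\beta=b^-b'^+1_\zeta\in\dotU1_\zeta,\qquad
z^\lambda_\beta=b^-\eta_\lambda\otimes b'^+\xi_{-\lambda'}\in N_\lambda .
\]
The $z^\lambda_\beta$ with $\beta\in H_\lambda$ form a $\K$-basis of $N_\lambda$,
and the others are zero. Let ${}_\A N_\lambda$ be their $\A$-span and
$\cL_\lambda$ their $\OO$-span.

Order $H$ by declaring $(b_1,b_1')<(b,b')$ when
\[
|b|-|b_1|=|b'|-|b_1'|\in\N[I]\setminus\{0\}.
\]
Every element has finitely many predecessors. Put
\[
\dotU_{<\beta}=\sum_{\gamma<\beta}\A u_\gamma,\qquad
N^\lambda_{<\beta}=\sum_{\gamma<\beta}\A z^\lambda_\gamma .
\]

\begin{lemma}\label{lem:triangular}
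Let $\beta=(b,b')\in H$ and $\lambda\in X^+_\zeta$.
\begin{enumerate}
\item We have $b'^+b^-1_\zeta\in\pi^{p(b)p(b')}u_\beta+\dotU_{<\beta}$.
\item We have $u_\beta w_\lambda\in z^\lambda_\beta+N^\lambda_{<\beta}$ and
$\dotU_{<\beta}w_\lambda=N^\lambda_{<\beta}$. In particular, the
$u_\gamma w_\lambda$ with $\gamma\in H_\lambda$ form a $\K$-basis of $N_\lambda$.
\item The $u_\gamma$, $\gamma\in H$, form a basis of $\dotUint1_\zeta$ over $\A$
and of $\dotU1_\zeta$ over $\K$. An element of $\dotU1_\zeta$ that kills $w_\mu$
for all large $\mu$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In a product of divided powers, use \eqref{eq:commute} to move every $F$ to the
left of every $E$. All coefficients lie in $\A$, and each correction term lowers
the degrees of the $E$-part and the $F$-part by the same nonzero amount. This
proves (1), and shows that the $u_\gamma$ span in (3).

We have $b'^+w_\lambda=\eta_\lambda\otimes b'^+\xi_{-\lambda'}$. So, by
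\eqref{eq:coproduct}, $u_\beta w_\lambda-z_\beta^\lambda$ is a sum of terms
\[
x^-\eta_\lambda\otimes y^-b'^+\xi_{-\lambda'},\qquad
x\in\fint_{|b|-\nu},\quad y\in\fint_\nu,\quad\nu\ne0 .
\]
By \eqref{eq:commute} in $V(\lambda')$ and the definition of $\omega$, the second
factor lies in $(\fint_{|b'|-\nu})^+\xi_{-\lambda'}$. This gives the first claim
of (2), and the others follow by induction along the order.

Finally, a nontrivial finite combination of the $u_\gamma$ does not kill $w_\mu$
once $H_\mu$ contains all the labels involved, by (2). This completes (3).
\end{proof}

\subsection{A presentation}

\begin{proposition}\label{prop:presentation}
The map $\dotU1_\zeta\to N_\lambda$, $u\mapsto uw_\lambda$, is surjective, and
its kernel is
\[
P_\lambda=\sum_{i\in I}\dotU F_i^{\lambda_i+1}1_\zeta
+\sum_{i\in I}\dotU E_i^{\lambda'_i+1}1_\zeta .
\]
\end{proposition}

\begin{proof}
We have $F_i^nw_\lambda=F_i^n\eta_\lambda\otimes\xi_{-\lambda'}$ and
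$E_i^nw_\lambda=\eta_\lambda\otimes E_i^n\xi_{-\lambda'}$, so $P_\lambda$ kills
$w_\lambda$. Let $\beta=(b,b')\notin H_\lambda$. If $b'\notin B(\lambda')$, then
$u_\beta\in P_\lambda$. If $b\notin B(\lambda)$, then
$b'^+b^-1_\zeta\in P_\lambda$, and so $u_\beta\in P_\lambda+\dotU_{<\beta}$ by
Lemma \ref{lem:triangular}(1). By induction, the $u_\gamma$ with
$\gamma\in H_\lambda$ span $\dotU1_\zeta/P_\lambda$. They map to a basis of
$N_\lambda$ by Lemma \ref{lem:triangular}(2).
\end{proof}

\begin{corollary}\label{cor:maps}
Let $\lambda\le\mu$ in $X^+_\zeta$. The formulas
\[
\Psi(uw_\lambda)=\overline uw_\lambda,\qquad t(uw_\mu)=uw_\lambda
\qquad(u\in\dotU1_\zeta)
\]
define an antilinear involution $\Psi$ of $N_\lambda$ and a $\U$-homomorphism
$t:N_\mu\to N_\lambda$. We have $t\Psi=\Psi t$, and for all $\beta\in H$,
\begin{equation}\label{eq:triangular}
\Psi(z^\lambda_\beta)\in z^\lambda_\beta+N^\lambda_{<\beta},\qquad
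t(z^\mu_\beta)\in z^\lambda_\beta+N^\lambda_{<\beta}.
\end{equation}
\end{corollary}

\begin{proof}
The maps are well defined because $\overline{P_\lambda}=P_\lambda$ and
$P_\mu\subset P_\lambda$, and they commute by their definitions. The set
$u_\beta+\dotU_{<\beta}$ is bar-stable. By Lemma \ref{lem:triangular}(2), its
image in $N_\lambda$ is $z^\lambda_\beta+N^\lambda_{<\beta}$, and likewise for
$\mu$. This gives \eqref{eq:triangular}.
\end{proof}

\begin{remark}\label{rem:same}
The involution in \cite[\S4.1]{C} is defined by a quasi-$\mathcal R$-matrix. By
the defining properties of that matrix, it fixes $w_\lambda$ and intertwines the
actions of $u$ and $\overline u$. It therefore equals $\Psi$. This serves only to
identify our statements with those of \cite{C}.
\end{remark}

\section{Canonical bases and stability}

We now construct the canonical basis of each $N_\lambda$ and use crystals to show
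that $t$ respects these bases. The canonical basis of $\dotU$ is then their
common lift.

\subsection{The basis of $N(\lambda,\lambda')$}

\begin{proposition}\label{prop:basisN}
For each $\beta\in H$ there is a unique $\Psi$-invariant
$g^\lambda_\beta\in{}_\A N_\lambda$ such that
$g^\lambda_\beta\equiv z^\lambda_\beta\pmod{v\cL_\lambda}$. It is zero if
$\beta\notin H_\lambda$. If $\beta\in H_\lambda$, then
\begin{equation}\label{eq:g}
g^\lambda_\beta\in z^\lambda_\beta+\sum_{\gamma<\beta}v\Z^\pi[v]\,z^\lambda_\gamma ,
\end{equation}
and these elements form a basis of ${}_\A N_\lambda$, of $\cL_\lambda$ and of
$N_\lambda$.
\end{proposition}

\begin{proof}
We drop the superscript $\lambda$. We first construct $\Psi$-invariant elements
satisfying \eqref{eq:g}, by induction on $\beta\in H_\lambda$. By
\eqref{eq:triangular} and the inductive hypothesis,
$\Psi(z_\beta)-z_\beta=\sum a_\gamma g_\gamma$, where $a_\gamma\in\A$ and
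$\gamma$ runs over the predecessors of $\beta$ in $H_\lambda$. Applying $\Psi$
gives $\overline{a_\gamma}=-a_\gamma$. Hence
$a_\gamma=q_\gamma-\overline{q_\gamma}$, where $q_\gamma\in v\Z^\pi[v]$ is the
part of $a_\gamma$ of positive degree. Then
$g_\beta=z_\beta+\sum q_\gamma g_\gamma$ is as required.

By \eqref{eq:g}, these elements form a basis of all three modules. In this basis,
a $\Psi$-invariant element of ${}_\A N_\lambda\cap v\cL_\lambda$ has
bar-invariant coefficients in $v\Z^\pi[v]$, so it is zero. This proves
uniqueness, and also the claim for $\beta\notin H_\lambda$.
\end{proof}

For $\beta=(b,b')$ we write
$(b\diamondsuit b')_{\lambda,\lambda'}=g^\lambda_\beta$. By Remark
\ref{rem:same}, for $\beta\in H_\lambda$ this is the element constructed in
\cite[Theorem 4.5]{C}.

\subsection{Generation by Kashiwara operators}
Let $\cC_\lambda\subset\cL_\lambda/v\cL_\lambda$ consist of the residues of
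$z^\lambda_\beta$ and $\pi z^\lambda_\beta$ for $\beta=(b,b')\in H_\lambda$. The
\emph{depth} $\dep(c)$ of such a residue $c$ is the height of $b$.

\begin{lemma}\label{lem:generation}
The pair $(\cL_\lambda,\cC_\lambda)$ is a crystal basis of $N_\lambda$, and no
$\te_i$ increases depth. Moreover:
\begin{enumerate}
\item Every $c\in\cC_\lambda$ of positive depth equals $\tf_i^{\,a}c_0$ for some
$i\in I$, $a\ge1$ and $c_0\in\cC_\lambda$ with $\dep(c_0)<\dep(c)$.
\item If an $\OO$-submodule $Z\subset N_\lambda$ is stable under all $\tf_i$ and
contains $\eta_\lambda\otimes\cL(\lambda')$, then it contains $\cL_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, choose bases of $i$-strings in both factors, as in Lemma
\ref{lem:strings}. They split $\cL_\lambda=\cL(\lambda)\otimes\cL(\lambda')$ into
a direct sum of \emph{blocks}
\[
\cM=\bigoplus_{r=0}^m\bigoplus_{s=0}^n\OO\,x_r\otimes y_s ,
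\]
one for each pair of strings. The residues of the $x_r\otimes y_s$ and their
multiples by $\pi$ make up $\cC_\lambda$, and the depth of $x_r\otimes y_s$ is
$r$ plus the height of $x_0$. Theorem \ref{thm:rule}, applied to each block,
shows that $(\cL_\lambda,\cC_\lambda)$ is a crystal basis. It also shows that
$\tf_i$ does not decrease depth, so $\te_i$ does not increase it. Finally, it
gives
\begin{equation}\label{eq:reach}
x_r\otimes y_s\doteq\tf_i^{\,r+s-k}(x_0\otimes y_k)\quad\text{in }\cM/v\cM,
\qquad k=\min(s,m-r).
\end{equation}
Indeed, the first $r$ operators act on the left factor and the remaining $s-k$
act on the right one.

Let $b\in B(\lambda)$ have positive height. By Theorem \ref{thm:CHW}(2), some
$\te_i$ does not kill the residue of $b^-\eta_\lambda$. Up to a factor $\pi$,
this residue is therefore that of a member $x_r$, with $r>0$, of one of the
chosen $i$-strings. Fix such an $i$ and call this member $x(b)$. Now
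\eqref{eq:reach} proves (1).

For (2), let $\cL(\lambda)_\ell$ be the part of $\cL(\lambda)$ of height $\ell$.
We prove $\cL(\lambda)_\ell\otimes\cL(\lambda')\subset Z$ by induction on $\ell$,
the case $\ell=0$ being the hypothesis. Let $\ell>0$. The module
$\cL(\lambda)_\ell$ has finite rank, so by Nakayama's lemma it is spanned by the
$x(b)$ with $b$ of height $\ell$. It thus suffices to show that $Z$ contains
every block $\cM$ whose first string is the string of such an $x(b)$.

The initial vector $x_0$ of that string has height less than $\ell$. By
induction, all $x_0\otimes y_k$ lie in $Z$. Since $Z\cap\cM$ is stable under
$\tf_i$, formula \eqref{eq:reach} gives $\cM=(Z\cap\cM)+v\cM$. The block $\cM$
has finite rank, so Nakayama's lemma gives $\cM\subset Z$.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stability}
Let $\lambda\le\mu$ in $X^+_\zeta$. Then $t(g^\mu_\beta)=g^\lambda_\beta$ for
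every $\beta\in H$.
\end{proposition}

\begin{proof}
If $\beta=(1,b')$, then $z^\mu_\beta=b'^+w_\mu$, and so
$t(z^\mu_\beta)=z^\lambda_\beta$. Thus $Z=t^{-1}(\cL_\lambda)$ contains
$\eta_\mu\otimes\cL(\mu')$. It is stable under the $\tf_i$, since they commute
with $t$ and preserve $\cL_\lambda$. Lemma \ref{lem:generation}(2) gives
$t(\cL_\mu)\subset\cL_\lambda$. Hence $t$ induces a map
\[
\tau:\cL_\mu/v\cL_\mu\longrightarrow\cL_\lambda/v\cL_\lambda
\]
commuting with all $\te_i$ and $\tf_i$.

Let $\sigma$ be the $\Q^\pi$-linear map between the same spaces that sends the
residue of $z^\mu_\beta$ to that of $z^\lambda_\beta$. It maps $\cC_\mu$ into
$\cC_\lambda\cup\{0\}$. Since $H_\lambda\subset H_\mu$, each element of
$\cC_\lambda$ has exactly one preimage in $\cC_\mu$ under $\sigma$, and the two
have the same depth. By \eqref{eq:triangular}, for $c\in\cC_\mu$,
\begin{equation}\label{eq:lower}
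\tau(c)-\sigma(c)\in\operatorname{span}_\Q\{c'\in\cC_\lambda:\dep(c')<\dep(c)\}.
\end{equation}

We show that $\tau(c)=\sigma(c)$ by induction on $\dep(c)$. In depth zero this is
\eqref{eq:lower}. Otherwise write $c=\tf_i^{\,a}c_0$ as in Lemma
\ref{lem:generation}(1). By induction,
\[
\tau(c)=\tf_i^{\,a}\sigma(c_0)\in\cC_\lambda\cup\{0\}.
\]
Suppose that $\tau(c)\ne\sigma(c)$. As $\cC_\lambda$ is linearly independent over
$\Q$, it follows from \eqref{eq:lower} that $\tau(c)$ is an element of
$\cC_\lambda$ of depth less than $\dep(c)$. So $\tau(c)=\sigma(c_1)$ for some
$c_1\in\cC_\mu$ with $\dep(c_1)<\dep(c)$. By induction, $\tau$ and $\sigma$ agree
on $c_1$ and on $\te_i^{\,a}c_1$. Therefore
\[
\sigma(\te_i^{\,a}c_1)=\te_i^{\,a}\tau(c_1)=\te_i^{\,a}\tau(c)=\sigma(c_0)\ne0 .
\]
Hence $\te_i^{\,a}c_1=c_0$, that is, $c_1=c$. This contradicts
$\dep(c_1)<\dep(c)$, and so $\tau=\sigma$.

It follows that $t(g^\mu_\beta)\equiv z^\lambda_\beta\pmod{v\cL_\lambda}$. By
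Corollary \ref{cor:maps}, $t(g^\mu_\beta)$ is $\Psi$-invariant and lies in
${}_\A N_\lambda$. It equals $g^\lambda_\beta$ by Proposition \ref{prop:basisN}.
\end{proof}

\subsection{The basis of $\dotU$}
Extend the symbol $\diamondsuit$ from $B$ to $\cB=B\sqcup\pi B$ by
$(\pi b)\diamondsuit b'=b\diamondsuit(\pi b')=\pi(b\diamondsuit b')$, and put
$\cB(\lambda)=B(\lambda)\sqcup\pi B(\lambda)$. The next result is
\cite[Theorem 4.14]{C}. We make explicit two conventions of that statement:
uniqueness is meant within $\dotU1_\zeta$, and the basis is a $\pi$-basis.

\begin{theorem}\label{thm:main}
Let $\zeta\in X$ and $b,b'\in\cB$.
\begin{enumerate}
\item Exactly one element $b\diamondsuit_\zeta b'\in\dotUint1_\zeta$ satisfies
\[
(b\diamondsuit_\zeta b')(\eta_\lambda\otimes\xi_{-\lambda'})
=(b\diamondsuit b')_{\lambda,\lambda'}
\]
for all $\lambda,\lambda'\in X^+$ with $\lambda-\lambda'=\zeta$,
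$b\in\cB(\lambda)$ and $b'\in\cB(\lambda')$.
\item For all other $\lambda,\lambda'\in X^+$ with $\lambda-\lambda'=\zeta$, this
element kills $\eta_\lambda\otimes\xi_{-\lambda'}$.
\item The element $b\diamondsuit_\zeta b'$ is bar-invariant.
\item As $\zeta$, $b$ and $b'$ vary, these elements form a $\pi$-basis of
$\dotUint$ over $\A$ and of $\dotU$ over $\K$. Those with $b,b'\in B$ form a
basis.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\beta=(b,b')\in H$. Choose $\kappa\in X^+_\zeta$ such that
$H_\kappa$ contains $\beta$ and all its predecessors. For every $\mu\ge\kappa$,
Lemma \ref{lem:triangular}(2) shows that acting on $w_\mu$ is a bijection
\[
u_\beta+\dotU_{<\beta}\longrightarrow z^\mu_\beta+N^\mu_{<\beta}.
\]
Let $u(\mu)$ be the preimage of $g^\mu_\beta$. By Proposition
\ref{prop:stability},
\[
u(\mu)w_\lambda=t(g^\mu_\beta)=g^\lambda_\beta
\qquad\text{for all }\lambda\le\mu\text{ in }X^+_\zeta .
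\]
Taking $\lambda=\kappa$ shows that $u(\mu)=u(\kappa)$; call this element $u$. Any
$\lambda\in X^+_\zeta$ has a common upper bound with $\kappa$, so
$uw_\lambda=g^\lambda_\beta$ for all $\lambda\in X^+_\zeta$. This proves (2) and
the existence in (1). Uniqueness follows from Lemma \ref{lem:triangular}(3).

We have $\overline uw_\lambda=\Psi(g^\lambda_\beta)=g^\lambda_\beta$, so
uniqueness gives (3). Finally $u\in u_\beta+\dotU_{<\beta}$, and (4) follows from
Lemma \ref{lem:triangular}(3).
\end{proof}

\begin{example}
Let $I=\{i\}$ with $d_i=1$, identify $X$ with $\Z$, and take $\zeta=0$ and
$\beta=(\theta_i,\theta_i)$. For $n\ge0$ we have
\[
F_iE_iw_n=z^n_\beta+\pi v^n[n]_i\,w_n,\qquad
v^n[n]_i=v\sum_{k=0}^{n-1}(\pi v^2)^k .
\]
Hence $\theta_i\diamondsuit_0\theta_i=F_iE_i1_0$. For $m>n$ we get
$t(z^m_\beta)=z^n_\beta+\pi(v^n[n]_i-v^m[m]_i)w_n$. So $t$ matches the pure
tensors modulo $v$, although it does not match them exactly.
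\end{example}

\begin{remark}
The parity conditions on $(I,\cdot)$ enter only through the results recalled in
Section 2. For an arbitrary Cartan datum, set $\pi=1$ and $J_h=1$, and take
Theorems \ref{thm:CHW} and \ref{thm:rule} from \cite{K91}. The argument then
proves \cite[Theorem 25.2.1]{L93} for every root datum with independent coroots,
in our conventions.
\end{remark}

\end{document}
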